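\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Sp{{\mathbb S}}
\def\NN{{\mathbf N}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\indic{{\bf 1}}
\DeclareMathOperator*{\Lim}{Lim}

\title[Kesten's constant for arbitrary matrices]{Kesten's theorem and the representation of its constant for arbitrary random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize \noindent{\slshape\bfseries Abstract.}
Enriquez, Sabot and Zindy factorized the constant of Kesten's theorem in dimension one as $C_K=C_F\E(M^\kappa)$. We prove both the tail estimate and this factorization in every dimension, under the moment conditions of the scalar theorem. The matrices need not be non-negative, invertible, proximal or irreducible. These geometric hypotheses are replaced by the boundedness of $\E\|A_1\cdots A_n\|^\kappa$, which we show to be necessary.\par}

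\bigskip

\section{Introduction}

Let $(A_n,B_n)_{n\ge1}$ be i.i.d.\ copies of a pair $(A,B)$ made of a real $d\times d$ matrix and a vector. Kesten \cite{K73} showed in 1973 that the series
$$R=\sum_{n\ge1}A_1\cdots A_{n-1}B_n$$
has a power tail, whose exponent $\kappa>0$ solves $\lim_n(\E\|A_1\cdots A_n\|^\kappa)^{1/n}=1$. He considered non-negative matrices, and also invertible matrices under a density assumption (see \cite{AM} for the latter). For $d=1$, Goldie \cite{Go} needs only $\E|A|^\kappa\log^+|A|<\infty$, $\E|B|^\kappa<\infty$ and non-arithmeticity. His formula for the constant involves $R$ itself.

In 2007, Enriquez, Sabot and Zindy \cite{ESZ} made rigorous a heuristic related to that of Siegmund \cite{Si}. For $d=1$, $A>0$ and $B=1$, they proved that the constant equals $C_F\E(M^\kappa)$. Here $C_F$ is the tail constant of $\sup_nA_1\cdots A_n$, and $M$ is the exponential functional of a two-sided random walk seen from its maximum. They also allowed a positive $B$, independent of $A$, with a moment of order $\kappa+\eps$, and they suggested looking for an extension to $d\ge2$. Another scalar representation is given in \cite{CV}.

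For $d\ge2$, the results we know of are each tied to a class of matrices. Similarities are treated in \cite{BDGHU}. Guivarc'h and Le Page \cite[Theorem C]{GL} treat invertible, strongly irreducible and proximal matrices, assuming that
$$\E\big(\|A\|^\kappa\max(\|A\|,\|A^{-1}\|)^\eps\big)<\infty,\qquad \E|B|^{\kappa+\eps}<\infty$$
for some $\eps>0$. The work closest to our representation is that of Collamore and Mentemeier \cite{CM}. They express the constant through a series built on time-reversed products, for non-negative $B$ and non-negative matrices with no zero row or column, under a moment condition which also controls how much $A$ contracts. Among reducible matrices, the diagonal and triangular ones have been studied separately \cite{Da,MS,DZ}. Damek and Zienkiewicz \cite{DZ} found logarithmic corrections in the triangular case, so that Kesten's equation alone does not imply a power tail. A renewal theorem without irreducibility, for products with an exponential moment and a simple top Lyapunov exponent, appears in \cite{BM}.

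We remove the geometric hypotheses altogether. Under the two moment conditions of the scalar theorem, a non-degenerate series $R$ has a tail of order $t^{-\kappa}$ if and only if $\E\|A_1\cdots A_n\|^\kappa$ stays away from $0$ and $\infty$. In that case the formula of \cite{ESZ} holds in every dimension, for any dependence between $A$ and $B$. The limit is an ordinary one under a non-arithmeticity condition, and a logarithmic average otherwise. In particular, we obtain Kesten's theorem for all irreducible, non-arithmetic matrix laws, with no condition on $A^{-1}$ and no extra $\eps$.

The proof uses neither a coupling nor a spectral gap. Its outline is that of Feller's proof of the renewal theorem \cite{Fe}, which Kesten \cite{K74} extended to Markov chains: one extracts limits by compactness and identifies them by a Choquet--Deny lemma. The new point is that compactness follows from a moment bound and linearity alone, so that no contraction of directions is needed. The change of measure by a harmonic function is that of \cite{K73,GL}. Our two-sided process is a tail process in the sense of Basrak and Segers \cite{BS}. Spreading a functional along the path and collecting it at the maximum is a device from \cite{Si,PS}.

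We do not compute the tail in the regimes where it is not a pure power; see \cite{DZ} and, in dimension one, \cite{Ke,DK}. Nor do we decide which one-sided constants vanish, a question studied in \cite{GL}.

\section{Notation and statement of the results}\label{sec:main}

Let $\M$ be the space of real $d\times d$ matrices with the Euclidean operator norm, and let $\Sp$ be its unit sphere. We set
$$\Pi_0=I,\quad \Pi_n=A_1\cdots A_n,\quad \ee^S=\sup_{n\ge0}\|\Pi_n\|,\quad k_n(s)=\E\|\Pi_n\|^s,\quad k(s)=\inf_{n\ge1}k_n(s)^{1/n}.$$
By submultiplicativity, the last infimum is a limit. We fix $\kappa>0$ and assume throughout that
\begin{equation}\tag{H0}
\E\|A\|^\kappa<\infty,\qquad \E|B|^\kappa<\infty,\qquad -\infty\le\lim_{n\to\infty}\tfrac1n\E\log\|\Pi_n\|<0.
\end{equation}
Since $(k_m(s)-1)/s\to\E\log\|\Pi_m\|$ as $s\downarrow0$, there are $\alpha\in(0,\kappa)$ and $\lambda\in(0,1)$ such that
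\begin{equation}\label{alpha}
k_n(\alpha)\le c\lambda^n.
\end{equation}
In particular $R=\sum_{n\ge0}\Pi_nB_{n+1}$ converges absolutely a.s.

For a function $\phi$ on $\M$ we write $P\phi(g)=\E\phi(gA)$. We call $\phi$ \emph{harmonic} if $P\phi=\phi$, and \emph{$z$-homogeneous} if $\phi(tg)=t^z\phi(g)$ for all $t>0$. The following conditions will be used.
\begin{itemize}
\item[(H1)] $\sup_nk_n(\kappa)<\infty$.
\item[(H2)] $\E(\|A\|^\kappa\log^+\|A\|)<\infty$.
\item[(NA)] For real $\theta\ne0$, the only continuous harmonic $(\kappa+i\theta)$-homogeneous function is $0$.
\item[(ND)] No proper affine subspace of $\R^d$ is a.s.\ mapped into itself by $v\mapsto Av+B$.
\end{itemize}
For $d=1$ and $\E|A|^\kappa=1$, (NA) says that $\log|A|$ is non-arithmetic given $A\neq0$. We use the notation
$$\Lim_{t\to\infty}G(t)=\begin{cases}\ \lim\limits_{t\to\infty}G(t)&\text{if (NA) holds,}\\[2mm]
\ \lim\limits_{t\to\infty}\dfrac1{\log t}\displaystyle\int_1^tG(u)\frac{\d u}u&\text{otherwise.}\end{cases}$$

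We now define the process seen from its maximum. A finite measure $\sigma$ on $\Sp$ is called \emph{invariant} if $\sigma(P\phi)=\sigma(\phi)$ for every continuous $\kappa$-homogeneous $\phi$. A \emph{path} is a sequence $\omega=(y_n,b_n)_{n\in\Z}$ in $\M\times\R^d$. We write $(\Theta\omega)_n=\omega_{n+1}$ and $r\omega=(ry_n,b_n)_{n\in\Z}$. For $g\in\M$, let $\omega^g$ be the random path equal to $(g\Pi_n,B_{n+1})$ for $n\ge0$ and to $(0,0)$ for $n<0$. An invariant measure $\sigma$ determines a finite measure $\Q$ on paths by
\begin{equation}\label{Q}
\Q(G)=\int\sigma(\mathrm dx)\,\E\Big(\|x\Pi_m\|^\kappa\,G\big(\|x\Pi_m\|^{-1}\Theta^m\omega^x\big)\Big),
\end{equation}
whenever $G\ge0$ depends only on the coordinates $n\ge-m$, with $m\ge0$. Thus the future has the original dynamics and the past is exponentially tilted. By Lemma \ref{l:paths},
$$M=\sum_{n\in\Z}y_nb_n\qquad\text{and}\qquad T=\min\{n\in\Z:\ \|y_n\|=\sup_j\|y_j\|\}$$
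are well defined $\Q$-a.e. We set $C_F=\Q(T=0)/\kappa$, and we denote by $\E^*$ the expectation under $\Q(\cdot\,|\,T=0)$. When $C_F=0$, expressions with the factor $C_F$ are understood to be $0$.

\begin{thm}\label{t:main}
Assume {\rm(H1)}.

i) The weak limit
\begin{equation}\label{sigma}
\sigma=\lim_{s\uparrow\kappa}\ (\kappa-s)\sum_{n\ge0}\E\big(\|\Pi_n\|^s\,\delta_{\Pi_n/\|\Pi_n\|}\big)
\end{equation}
exists and is invariant. For this $\sigma$ we have $C_F\E^*|M|^\kappa<\infty$.

ii) For every bounded continuous $f$ on $\R_+\times\R^d$ which vanishes near the origin,
$$\Lim_{t\to\infty}t^\kappa\,\E f\big(\ee^S/t,R/t\big)=C_F\int_0^\infty\E^*f(r,rM)\,\kappa r^{-\kappa-1}\d r .$$
In particular, $\Lim t^\kappa\P(\ee^S>t)=C_F$,
$$\Lim_{t\to\infty}t^\kappa\P(|R|>t)=C_K:=C_F\,\E^*|M|^\kappa,$$
and $\Lim t^\kappa\P(\langle\xi,R\rangle>t)=C_F\E^*(\langle\xi,M\rangle_+^\kappa)$ for every $\xi\in\R^d$.

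iii) If $k(\kappa)=1$ and {\rm(H2)} holds, then $C_F>0$. If $C_F>0$ and {\rm(ND)} holds, then $C_K>0$.
\end{thm}

\begin{rem}
Take $d=1$, $A=\rho>0$, $\E\rho^\kappa=1$, $B=1$, and assume (H2). Then $\sigma=\delta_1/\E(\rho^\kappa\log\rho)$. Under $\Q(\cdot\,|\,T=0)$, the sequence $(\log y_n)_{n\ge0}$ is the random walk conditioned to stay non-positive. Independently of it, $(-\log y_{-n})_{n\ge0}$ is the walk tilted by $\rho^\kappa$ and conditioned to be positive at all times $n\ge1$. So $M$ is the variable of \cite{ESZ}, and we recover Theorem 2.1 i) of that paper. Its Theorem 2.3 is extended to signed $B$, dependent on $A$, with only a moment of order $\kappa$.
\end{rem}

The next result shows that (H1) cannot be weakened.

\begin{thm}\label{t:iff}
Assume {\rm(H2)} and {\rm(ND)}. The following are equivalent:
\begin{itemize}
\item[a)] $0<\limsup_{t\to\infty}t^\kappa\P(|R|>t)<\infty$;
\item[b)] $0<\limsup_{t\to\infty}t^\kappa\P(\ee^S>t)<\infty$;
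\item[c)] $0<\inf_n\E\|\Pi_n\|^\kappa\le\sup_n\E\|\Pi_n\|^\kappa<\infty$.
\end{itemize}
Under {\rm(NA)}, they are also equivalent to $\P(|R|>t)\sim Ct^{-\kappa}$ for some $C\in(0,\infty)$, and then $C=C_F\E^*|M|^\kappa$.
\end{thm}

Our hypotheses are easy to check in the usual settings. Let $\Gamma$ be the closed semigroup generated by $I$ and the support of the law of $A$. We call $r>0$ a \emph{dominant value} if $(\gamma/r)^{2n}$ has a non-zero limit for some $\gamma\in\Gamma$. For example, the spectral radius of a proximal element, or of a non-zero scalar element, is a dominant value.

\begin{thm}\label{t:irr}
Assume $k(\kappa)=1$ and one of the following:
\begin{itemize}
\item[(I)] no linear subspace other than $\{0\}$ and $\R^d$ is a.s.\ mapped into itself by $A$;
\item[(II)] $A$ has non-negative entries, and $\Gamma$ contains a matrix with positive entries.
\end{itemize}
Then {\rm(H1)} holds. If the logarithms of the dominant values generate a dense subgroup of $\R$, then {\rm(NA)} holds.

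In case {\rm(I)}, $C_F>0$ if and only if {\rm(H2)} holds. If moreover $C_F>0$ and $\P(Av+B=v)<1$ for all $v$, then $\E^*|\langle\xi,M\rangle|^\kappa>0$ for all $\xi\ne0$.
\end{thm}

\begin{rem}
For invertible, strongly irreducible and proximal matrices with $d\ge2$, the density condition is automatic (see the introduction of \cite{GL}). The convergence in \cite[Theorem C]{GL}, with a non-zero limit, therefore holds under (H0) and (H2), without the extra moments required there.
\end{rem}

\begin{rem}
Theorem \ref{t:main} also covers many reducible laws. Let $A=\left(\begin{smallmatrix}A'&C\\0&A''\end{smallmatrix}\right)$. Then (H1) holds if $C=0$ and both blocks satisfy it. It also holds if one block satisfies it and the other has $k(\kappa)<1$. Indeed, the corner of $\Pi_n$ is $\sum_jA'_1\cdots A'_{j-1}C_jA''_{j+1}\cdots A''_n$, and the $\kappa$-th moments of its terms decay geometrically in $j$ or in $n-j$. On the other hand, (H1) fails for $A=\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with $\E\rho^\kappa=1$, although $k(\kappa)=1$.

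Under (H1), condition (NA) holds whenever $A=\rho A_0$, with $\rho>0$ independent of $A_0$ and $|\E\rho^{\kappa+i\theta}|<\E\rho^\kappa$ for $\theta\ne0$. Indeed, a continuous $(\kappa+i\theta)$-homogeneous $h$ then satisfies $|P^nh|\le c\,(|\E\rho^{\kappa+i\theta}|/\E\rho^\kappa)^nk_n(\kappa)$ on $\Sp$.
\end{rem}

\medskip
\noindent{\bf Sketch of the proof and organization of the paper}
\smallskip

On the event $\{|R|>t\}$, only the terms $\Pi_nB_{n+1}$ with $\|\Pi_n\|$ of order $t$ matter, and they lie in a short time window. The problem thus reduces to a renewal theorem for the potential $\sum_n\P(\Pi_n/t\in\cdot)$. We prove that theorem by compactness. The limit points are harmonic and homogeneous. They coincide because they carry the same flux across the unit sphere.

Section \ref{sec:prelim} states the tools, which are proved in the Appendix (Section \ref{sec:app}). Section \ref{sec:estimate} discards the terms with small $\|\Pi_n\|$. Section \ref{sec:compact} contains the renewal theorem, and Section \ref{sec:proof} deduces the three theorems. Constants $c$ are positive and may change at each occurrence. They may depend on the law of $(A,B)$, on $\kappa$ and on the test function at hand, but never on $n$ or $t$.

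\section{Preliminaries}\label{sec:prelim}

\subsection{Regular functions}
A function $\phi$ on $\M$ is called \emph{regular} if $\phi(0)=0$ and, for every $\eps>0$, there is $c_\eps$ such that
\begin{equation}\label{reg}
|\phi(g)-\phi(g')|\le\eps\|g\|^\kappa+c_\eps\|g-g'\|^\kappa,\qquad g,g'\in\M .
\end{equation}
This implies $|\phi(g)|\le c\|g\|^\kappa$. A family is \emph{uniformly regular} if its members share the constants $c_\eps$. By the Arzel\`a--Ascoli theorem, such a family is relatively compact for locally uniform convergence. Its limit points are regular, and $P$ passes to the limit by dominated convergence. Continuous $(\kappa+i\theta)$-homogeneous functions are regular, by uniform continuity on compact sets. If $\phi$ is regular, its dilations
$$\phi_t(g)=t^\kappa\phi(g/t),\qquad t>0,$$
are uniformly regular. Under (H1), so are the functions $P^n\phi$.

We set
$$W=\{g\in\M:\ \E\|g\Pi_n\|^\kappa\to0\},\qquad [g]=\operatorname{dist}(g,W),\qquad \|\gamma\|_W=\sup_{w\in W,\,\|w\|\le1}\|w\gamma\|.$$

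\begin{lem}\label{l:harm}
Assume {\rm(H1)}. Then $W$ is a linear subspace with $W\Gamma\subset W$, so that $[g\gamma]\le[g]\,\|\gamma\|$ for $\gamma\in\Gamma$. After increasing $\lambda<1$, we have $\E\|\Pi_n\|_W^\kappa\le c\lambda^n$. Every regular harmonic $h$ satisfies $h(g+w)=h(g)$ for $w\in W$, and hence $|h(g)|\le c[g]^\kappa$. Finally, the functions $\frac1N\sum_{n<N}\E\|g\Pi_n\|^\kappa$ have a limit point $\varphi$ which is continuous, harmonic and $\kappa$-homogeneous, with
$$c^{-1}[g]^\kappa\le\varphi(g)\le c[g]^\kappa .$$
\end{lem}

This function $\varphi$ is fixed from now on.

\subsection{The time spent above a level}
Let $L(t)$ be the number of points of the smallest integer interval containing $\{n\ge0:\|\Pi_n\|>t\}$.

\begin{lem}\label{l:L}
i) Under {\rm(H1)}, $\P(\ee^S>t)\le ct^{-\kappa}$ for all $t>0$.

ii) For every $p\ge1$ we have $\E L(t)^p\le c_pt^{-\alpha}$ for all $t>0$. If the conclusion of i) holds, then also $\E L(t)^p\le c_pt^{-\kappa}$ for all $t>0$.
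\end{lem}

\subsection{Shifting the path}
With an invariant measure $\sigma$ we associate the measures
$$\nu_\sigma(\phi)=\int\sigma(\mathrm dx)\int_0^\infty\phi(rx)\,r^{-\kappa-1}\d r,\qquad \NN(G)=\int\Q(\mathrm d\omega)\int_0^\infty G(r\omega)\,r^{-\kappa-1}\d r .$$
The invariance of $\sigma$ extends to Borel functions. It gives $\nu_\sigma(P\phi)=\nu_\sigma(\phi)$ for all $\phi\ge0$ with $\phi(0)=0$.

\begin{lem}\label{l:paths}
Formula \eqref{Q} defines a finite measure $\Q$. For $\Q$-a.e.\ path, $\|y_0\|=1$, $y_n\to0$ as $|n|\to\infty$, and $\bar M:=\sum_n\|y_n\||b_n|<\infty$. If $G\ge0$ depends only on the coordinates $n\ge-m$, then
\begin{equation}\label{N}
\NN(G)=\int\nu_\sigma(\mathrm dg)\,\E\big(G(\Theta^m\omega^g);\ g\Pi_m\ne0\big).
\end{equation}
If $\Psi\ge0$ vanishes on $\{y_0=0\}$, then
\begin{equation}\label{shift}
\NN(\Psi)=\NN\Big(\sum_{n\in\Z}\Psi\circ\Theta^n;\ T=0\Big).
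\end{equation}
\end{lem}

\subsection{Irreducible matrices}
The last lemma is a quasi-multiplicativity argument, as in Feng \cite{Feng}.

\begin{lem}\label{l:super}
In the cases {\rm(I)} and {\rm(II)} of Theorem \ref{t:irr}, whatever the value of $k(\kappa)$, we have $k_n(s)\le c\,k(s)^n$ for all $n\ge1$ and $s\in[\alpha,\kappa]$.
\end{lem}

\section{A preliminary estimate}\label{sec:estimate}

In this section and the next we assume (H1). We set
$$\bar R=\sum_{n\ge1}\|\Pi_{n-1}\||B_n|,\qquad \bar R(u)=\sum_{n\ge1}\|\Pi_{n-1}\||B_n|\,\indic_{\{\|\Pi_{n-1}\|\le u\}} .$$

\begin{lem}\label{l:trunc}
We have $\P(\bar R>t)\le ct^{-\kappa}$ for all $t>0$. Moreover, for every $\eps\in(0,1]$,
$$\lim_{\delta\to0}\ \sup_{t>0}\ t^\kappa\,\P\big(\bar R(\delta t)>\eps t\big)=0 .$$
\end{lem}

\begin{proof}
Let $p=\kappa+1$, let $J\ge0$ be an integer, and put
$$\zeta_n=\min\big(1,\|\Pi_{n-1}\||B_n|/t\big)\,\indic_{\{\|\Pi_{n-1}\|\le\ee^{-J}t\}},\qquad Z_N=\sum_{n\le N}\zeta_n .$$
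Let $\hat\zeta_n$ be the conditional expectation of $\zeta_n$ given $(A_j,B_j)_{j<n}$. We first recall an inequality of Burkholder--Rosenthal type \cite{Bu}. From $Z_n^p-Z_{n-1}^p\le c(\zeta_n^p+Z_{n-1}^{p-1}\zeta_n)$ we get
$$\E Z_N^p\le c\sum_n\E\zeta_n^p+c\,\E\Big(Z_N^{p-1}\sum_{n\le N}\hat\zeta_n\Big).$$
Young's inequality absorbs the factor $Z_N^{p-1}$, and therefore
\begin{equation}\label{ros}
\E Z_\infty^p\le c\sum_n\E\zeta_n^p+c\,\E\Big(\sum_n\hat\zeta_n\Big)^p .
\end{equation}

The number of $n$ with $\ee^{-j-1}t<\|\Pi_{n-1}\|\le\ee^{-j}t$ is at most $L_j=L(\ee^{-j-1}t)$. By Lemma \ref{l:L}, $\E L_j\le\E L_j^p\le c\,\ee^{\kappa j}t^{-\kappa}$. Hence
$$\sum_n\E\zeta_n^p\le ct^{-\kappa}\sum_{j\ge J}\ee^{\kappa j}\,\E\min(1,\ee^{-j}|B|)^p .$$
Since $p>\kappa$, the series over all $j\in\Z$ is at most $c\,\E|B|^\kappa$. Next, with $\eta=\min(1,\kappa)$, we have $\hat\zeta_n\le c(\|\Pi_{n-1}\|/t)^\eta$. Minkowski's inequality gives
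$$\Big\|\sum_n\hat\zeta_n\Big\|_{p}\le c\sum_{j\ge J}\ee^{-\eta j}\|L_j\|_{p}\le ct^{-\kappa/p}\sum_{j\ge J}\ee^{-(\eta-\kappa/p)j},$$
and $\eta>\kappa/p$. By \eqref{ros}, $\sup_tt^\kappa\E Z_\infty^p$ is finite and tends to $0$ as $J\to\infty$.

Now $\bar R(\ee^{-J}t)>\eps t$ implies $Z_\infty\ge\eps$, which proves the second claim. The first follows from the case $J=0$, since $\P(\bar R>t)\le\P(\ee^S>t)+\P(\bar R(t)>t)$.
\end{proof}

\section{The compactness argument}\label{sec:compact}

We begin with a lemma of Choquet--Deny type.

\begin{lem}\label{l:CD}
Under {\rm(NA)}, every real regular harmonic function $h$ is $\kappa$-homogeneous.
\end{lem}

\begin{proof}
By Lemma \ref{l:harm}, $h$ vanishes on $W$. For $g\notin W$ and $s\in\R$, put
$$u^h_g(s)=h(\ee^sg)/\varphi(\ee^sg).$$
This depends only on the class of $g$ modulo $W$, and $u^h_{tg}(s)=u^h_g(s+\log t)$. By \eqref{reg}, $g\mapsto u_g^h$ is continuous with values in the bounded uniformly continuous functions, equipped with the uniform norm. So $\K(h)=\{u^h_g:[g]=1\}$ is compact, and the functions $u^h_g$ are uniformly bounded and equicontinuous. Suppose that some $u^h_g$ is not constant. We will contradict (NA).

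\smallskip
{\it Step 1: a profile which is constant along trajectories.} For $y\notin W$, let $\tilde\P_y$ be the law under which $(A_1,\dots,A_n)$ has density $\varphi(y\Pi_n)/\varphi(y)$ with respect to $\P$, for every $n$. Under $\tilde\P_g$, the sequence $g\Pi_n$ is a Markov chain outside $W$, and $u^h_{g\Pi_n}(s)$ is a bounded martingale. By equicontinuity, a.s.\ it converges for all $s$ to a limit $v(s)$, and $\tilde\E_gv=u_g^h$. Set
$$\Delta_j(y,s)=\tilde\E_y\big(u^h_{y\Pi_j}(s)-u^h_y(s)\big)^2 .$$
Martingale increments are orthogonal, so $\sum_n\tilde\E_g\Delta_j(g\Pi_n,s)<\infty$. We can therefore fix one trajectory $g_n=g\Pi_n$ along which $u^h_{g_n}\to v$, the function $v$ is not constant, and $\Delta_j(g_n,s)\to0$ for all $j$ and all rational $s$.

Let $t_n=1/[g_n]$, and choose $x_n\in\Sp$ congruent to $t_ng_n$ modulo $W$. Then $\tilde\P_{x_n}=\tilde\P_{g_n}$, and $u^{h_{t_n}}_{x_n\gamma}=u^h_{g_n\gamma}$ for $\gamma\in\Gamma$ with $g_n\gamma\notin W$. Along a subsequence, $x_n\to x$ with $[x]=1$, and $h_{t_n}\to h^*$ with $h^*$ regular and harmonic. We get $u^{h^*}_x=v$. Fatou's lemma, applied to $\Delta_j(g_n,s)$ written as an expectation under $\P$, gives $u^{h^*}_{x\Pi_j}=v$ for all $j$, $\tilde\P_x$-a.s. In particular,
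\begin{equation}\label{inK}
v(\,\cdot-\log[x\Pi_j])\in\K(h^*)\qquad\text{for all $j\ge0$, \ $\tilde\P_x$-a.s.}
\end{equation}

{\it Step 2: the profile is almost periodic.} Uniformly in $[y]=1$,
$$\tilde\P_y(\log[y\Pi_m]<1)\le c\,k_m(\alpha),\qquad\tilde\P_y(\log[y\Pi_m]>K)\le c\,\E(\|\Pi_m\|^\kappa;\|\Pi_m\|>\ee^K).$$
Choose $m$, and then $K$, so that the two bounds add up to less than $1$. For each $l$, with positive $\tilde\P_x$-probability, the first $l$ increments of $(\log[x\Pi_{mj}])_{j\ge0}$ lie in $[1,K]$. By \eqref{inK}, the set $\{a:v(\cdot-a)\in\K(h^*)\}$ meets every closed interval of length $K$ in $\R_+$.

Hence $\{v(\cdot-a):a\ge0\}$ is contained in the compact set $\{u(\cdot+b):u\in\K(h^*),\ 0\le b\le K\}$. Translations are isometries, and every finite family of translates of $v$ can be moved into the range $a\ge0$. So the set of all translates of $v$ is totally bounded, that is, $v$ is almost periodic. A non-constant almost periodic function has a non-zero Fourier--Bohr coefficient at some $\theta\ne0$ \cite[Chapter VI, \S5]{Ka}:
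$$\lim_{U\to\infty}\frac1U\int_0^Uv(s)\ee^{-i\theta s}\d s=:\hat v\ne0 .$$

{\it Step 3: conclusion.} The functions $y\mapsto U^{-1}\int_0^U\ee^{-(\kappa+i\theta)s}h^*(\ee^sy)\d s$ are harmonic and uniformly regular. Any limit point as $U\to\infty$ is continuous, harmonic and $(\kappa+i\theta)$-homogeneous. Its value at $x$ is $\varphi(x)\hat v\ne0$, which contradicts (NA).
\end{proof}

We can now prove the renewal theorem. Define measures $\nu_t$ on $\M\setminus\{0\}$ by
$$\nu_t(\phi)=t^\kappa\sum_{n\ge0}\E\phi(\Pi_n/t).$$

\begin{propos}\label{p:renewal}
The measure $\sigma$ in \eqref{sigma} exists and is invariant. We have $\Lim\nu_t(\phi)=\nu_\sigma(\phi)$ for every continuous $\phi$ such that, for some $m\ge0$ and $a>0$,
\begin{equation}\label{class}
|\phi(g)|\le c\,\P(\|g\|\|\Pi_m\|>a).
\end{equation}
Moreover, $\sigma\ne0$ if and only if there is an invariant measure $\pi$ such that
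\begin{equation}\label{pos}
\pi(\varphi)>0\qquad\text{and}\qquad\int\pi(\mathrm dx)\,\E\big(\varphi(xA)\log^+\|xA\|\big)<\infty .
\end{equation}
\end{propos}

\begin{proof}
Let $f\ge0$ be Lipschitz with compact support in $\{\|g\|>a\}$, and let $F=\sum_{n\ge0}P^nf$. Then $F_t(I)=\nu_t(f)$. Put $\mathbf F_t=F_t$ if (NA) holds, and $\mathbf F_t=(\log t)^{-1}\int_1^tF_u\d u/u$ otherwise.

\smallskip
{\it Step 1: limit points.} Since $F(g)\le c\,\E L(a/\|g\|)$, Lemma \ref{l:L} gives
\begin{equation}\label{Fbound}
0\le F(g)\le c\min(\|g\|^\kappa,\|g\|^\alpha).
\end{equation}
Let $b=\|g\|^\kappa+\|g'\|^\kappa$ and $\eps>0$. We distinguish according to whether $\|g-g'\|\ee^S\le\eps$, and use the Cauchy--Schwarz inequality and Lemma \ref{l:L}:
\begin{align*}
|F(g)-F(g')|&\le c\,\E\Big(\min(1,\|g-g'\|\ee^S)\big(L(a/\|g\|)+L(a/\|g'\|)\big)\Big)\\
&\le c\eps b+c\,(\|g-g'\|/\eps)^{\kappa/2}\,b^{1/2}\ \le\ c\eps b+c\,\eps^{-1-\kappa}\|g-g'\|^\kappa .
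\end{align*}
As $b\le c(\|g\|^\kappa+\|g-g'\|^\kappa)$, the function $F$ is regular, and the $\mathbf F_t$ are uniformly regular.

We have $F_t-PF_t=f_t$, which vanishes at any given point for $t$ large. So every limit point $h$ of $\mathbf F_t$, as $t\to\infty$, is non-negative, regular and harmonic. It is also $\kappa$-homogeneous. Under (NA) this is Lemma \ref{l:CD}. Otherwise it holds because a fixed dilation changes $\mathbf F_t(g)$ by $O(1/\log t)$.

\smallskip
{\it Step 2: the flux across the unit sphere.} Let $\pi$ be an invariant measure. For $\phi\ge0$ with $\phi(0)=0$, set
\begin{align*}
D^+(\phi)&=\int\nu_\pi(\mathrm dg)\,\E\big(\phi(gA);\ \|g\|\le1<\|gA\|\big),\\
D^-(\phi)&=\int\nu_\pi(\mathrm dg)\,\E\big(\phi(gA);\ \|gA\|\le1<\|g\|\big),
\end{align*}
and $D=D^+-D^-$. If $\phi$ is $\kappa$-homogeneous, then $D^\pm(\phi)=\int\pi(\mathrm dx)\E(\phi(xA)\log^\pm\|xA\|)$. In particular $D^-(\|\cdot\|^\kappa)<\infty$. We claim the following, for every limit point $h$:
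\begin{itemize}
\item[(A)] $D^+(h)<\infty$;
\item[(B)] if $D^+(\varphi)<\infty$, then $D(h)=\nu_\pi(f)$;
\item[(C)] if $D^+(\varphi)<\infty$ and $\pi(\varphi)>0$, then $D(\varphi)>0$.
\end{itemize}

Let $\chi(g)=\indic_{\{\|g\|>1/t\}}$. By \eqref{Fbound}, $\nu_\pi(\chi F)<\infty$. We use $f=F-PF$, the invariance of $\nu_\pi$, and then its homogeneity:
$$\nu_\pi(\chi f)=\int\nu_\pi(\mathrm dg)\,\E\big(F(gA)(\chi(gA)-\chi(g))\big)=D^+(F_t)-D^-(F_t).$$
Hence $D(\mathbf F_t)\to\nu_\pi(f)$. Along a sequence for which $\mathbf F_t\to h$, we have $D^-(\mathbf F_t)\to D^-(h)$ by dominated convergence. Fatou's lemma now gives (A).

For (B), write $g=g'+w$ with $w\in W$, $\|g'\|=[g]$ and $\|w\|\le2\|g\|$. Lemmas \ref{l:harm} and \ref{l:L} give
$$F\le c\varphi+\psi,\qquad \psi(g)=c\sum_n\P(4\|g\|\|\Pi_n\|_W>a),\qquad\nu_\pi(\psi)<\infty .$$
We may increase $c$ so that $h\le c\varphi$. As $\nu_\pi(P\psi)<\infty$, dominated convergence gives
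$$D^+(\psi_t)=\int\nu_\pi(\mathrm dg)\,\E\big(\psi(gA);\ \|g\|\le1/t<\|gA\|\big)\longrightarrow0 .$$
So $D^+(\mathbf F_t)-D^+(\min(\mathbf F_t,c\varphi))\to0$. If $D^+(\varphi)<\infty$, the second term tends to $D^+(h)$ by dominated convergence. This proves (B).

For (C), write $\log\|x\Pi_m\|$ as the sum of the terms $\log(\|x\Pi_j\|/\|x\Pi_{j-1}\|)$, $1\le j\le m$. Since $\varphi$ is harmonic and $\pi$ is invariant, each term contributes $D(\varphi)$ to the integral below, so that
$$mD(\varphi)=\int\pi(\mathrm dx)\,\E\big(\varphi(x\Pi_m)\log\|x\Pi_m\|\big)\ge\pi(\varphi)-c\,k_m(\alpha).$$
The inequality comes from $\varphi(g)(\log\|g\|-1)\ge-c\|g\|^\alpha$. The right-hand side is positive for large $m$.

\smallskip
{\it Step 3: uniqueness of the limit point.} For $x\notin W$, let $\pi^x$ be a weak limit point of the positive functionals $\phi\mapsto\frac1N\sum_{n<N}P^n\phi(x)$, defined on continuous $\kappa$-homogeneous functions. They are bounded by (H1). The measure $\pi^x$ is invariant, and $\pi^x(\phi)=\phi(x)$ when $\phi$ is also harmonic.

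Let $h_1$ be a limit point, and let $h_2$ be either a limit point or $0$. Suppose that $h_1>h_2$ somewhere. By Lemma \ref{l:harm} and homogeneity, $(h_1-h_2)/\varphi$ attains a maximum $\beta>0$ at some $x\notin W$. Take $\pi=\pi^x$. The function $\phi=\beta\varphi-h_1+h_2$ is non-negative and harmonic, and $\pi(P\phi)=\phi(x)=0$. Hence $\phi(yA)=0$ for $\pi\otimes\P$-almost all $(y,A)$. By (A), $\beta D^+(\varphi)\le D^+(h_1)<\infty$, so $\pi$ satisfies \eqref{pos}. By (C),
$$D(h_1)-D(h_2)=\beta D(\varphi)>0 .$$
If $h_2$ is a limit point, this contradicts (B). Therefore $\mathbf F_t$ converges to a function $h_f$. The choice $h_2=0$ shows that \eqref{pos} has a solution as soon as $h_f\not\equiv0$.

\smallskip
{\it Step 4: the measure $\sigma$.} By Lemma \ref{l:L}, $\nu_t(\|g\|>u)\le cu^{-\kappa}$ for all $t,u>0$. So there is a Radon measure $\nu$ on $\M\setminus\{0\}$, obeying the same bound, such that $\Lim\nu_t(\phi)=\nu(\phi)$ for continuous $\phi$ with compact support. The existence of this limit forces $\nu$ to be homogeneous:
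$$\nu(\phi)=\int\sigma(\mathrm dx)\int_0^\infty\phi(rx)r^{-\kappa-1}\d r$$
for some finite measure $\sigma$ on $\Sp$. If $\phi$ satisfies \eqref{class}, then
$$\nu_t\big(|\phi|;\ \|g\|\notin(\delta,1/\delta)\big)\le c\,\E\big(\|\Pi_m\|^\kappa;\ \|\Pi_m\|>a/\delta\big)+c\delta^\kappa,$$
and likewise for $\nu$. The convergence therefore extends to such $\phi$. Applying it to $Pf$, and noting that $\nu_t(Pf)=\nu_t(f)$ for large $t$, we get $\nu(Pf)=\nu(f)$. Thus $\sigma$ is invariant.

For $\phi$ continuous on $\Sp$, the function $G(t)=t^\kappa\sum_n\E(\phi(\Pi_n/\|\Pi_n\|);\|\Pi_n\|>t)$ satisfies $|G(t)|\le c\min(1,t^{\kappa-\alpha})$ and $\Lim G=\sigma(\phi)/\kappa$. Since Ces\`aro convergence implies Abel convergence,
$$(\kappa-s)\sum_n\E\big(\|\Pi_n\|^s\phi(\Pi_n/\|\Pi_n\|)\big)=s(\kappa-s)\int_0^\infty t^{s-\kappa-1}G(t)\d t\longrightarrow\sigma(\phi)$$
as $s\uparrow\kappa$. This is \eqref{sigma}.

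If $\sigma\ne0$, then $h_f(I)>0$ for some $f$, and Step 3 provides a solution of \eqref{pos}. Conversely, let $\pi$ satisfy \eqref{pos}, and take $f$ with $\nu_\pi(f)>0$. By (B), $h_f(g)>0$ for some $g$. Since $F_t(g)\le c\,\nu_t(\|\cdot\|>a/\|g\|)$, we conclude that $\sigma\ne0$.
\end{proof}

\section{Proof of Theorems \ref{t:main}, \ref{t:iff} and \ref{t:irr}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first assertion of i) is contained in Proposition \ref{p:renewal}. For ii), the usual approximation of measures by test functions allows us to assume that $f$ is non-negative, bounded and Lipschitz, with $f(u,v)=0$ when $u+|v|\le a$. The particular cases follow because the limit measure is homogeneous, so that the relevant boundaries are negligible.

\smallskip
{\it Step 1: a truncated functional.} Let $\chi(u)=\min(1,(u-1)_+)$ and $\delta>0$. For a path with $y_n\to0$ as $|n|\to\infty$, put $\hat y_n=\chi(\|y_n\|/\delta)y_n$ and
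$$\Phi_\delta(\omega)=f\Big(\sup_n\|\hat y_n\|,\ \sum_n\hat y_nb_n\Big).$$
We claim that
\begin{equation}\label{claim}
\Lim_{t\to\infty}t^\kappa\,\E\Phi_\delta(\omega^I/t)=\NN(\Phi_\delta;\ T=0).
\end{equation}
Let $w(y)=\chi(2\|y\|/\delta)$ and
$$\Psi(\omega)=\frac{\Phi_\delta(\omega)\,w(y_0)}{\max\big(1,\sum_nw(y_n)\big)} .$$
The functional $\Phi_\delta$ is shift-invariant, and it vanishes unless $w(y_n)=1$ for some $n$. Hence $\Phi_\delta=\sum_n\Psi\circ\Theta^n$.

Let $\Psi_m$ be obtained from $\Psi$ by replacing $y_n$ by $0$ for $|n|>m$. It is a continuous function of finitely many coordinates, and $\Psi_m\le c\,w(y_0)$. With $L=L(\delta t/2)$, the sums $\sum_n\Psi\circ\Theta^n$ and $\sum_n\Psi_m\circ\Theta^n$ agree at $\omega^I/t$ when $L\le m$, and both are at most $cL$. By Lemma \ref{l:L},
$$t^\kappa\Big|\E\Phi_\delta(\omega^I/t)-\sum_{n\ge0}\E\Psi_m(\Theta^n\omega^I/t)\Big|\le ct^\kappa\,\E(L;L>m)\le c_\delta/m .$$
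The terms with $n<m$ are $o(t^{-\kappa})$, since $\E\|\Pi_n\|^\kappa<\infty$. The other terms add up to $t^{-\kappa}\nu_t(\phi)$, where $\phi(g)=\E\Psi_m(\Theta^m\omega^g)$. This function is continuous and satisfies \eqref{class}. By Proposition \ref{p:renewal} and \eqref{N}, $\Lim\nu_t(\phi)=\NN(\Psi_m)$. Finally, $\NN(\Psi_m)\to\NN(\Psi)$ by dominated convergence, and $\NN(\Psi)=\NN(\Phi_\delta;T=0)$ by \eqref{shift}. This proves \eqref{claim}.

\smallskip
{\it Step 2: removing the truncation.} Step 1 applies equally to the functional $\chi(\sum_n\|\hat y_n\||b_n|)$. With Lemma \ref{l:trunc}, this gives
$$\NN\Big(\chi\Big(\sum_n\|\hat y_n\||b_n|\Big);\ T=0\Big)\le\sup_tt^\kappa\P(\bar R>t)<\infty .$$
Letting $\delta\to0$, we obtain $\NN(\bar M\ge2;T=0)<\infty$, that is, $\Q(\bar M^\kappa;T=0)<\infty$. This completes the proof of i).

On $\{T=0\}$, for $\Q$-a.e.\ path, $\Phi_\delta(r\omega)\to f(r,rM)$ as $\delta\to0$, and $\Phi_\delta(r\omega)\le c\indic_{\{r(1+\bar M)>a\}}$. By dominated convergence, the right-hand side of \eqref{claim} tends to the right-hand side of ii). On the other hand, for $\eps\in(0,1]$,
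$$\big|f(\ee^S/t,R/t)-\Phi_\delta(\omega^I/t)\big|\le c(\delta+\eps)\indic_{\{\ee^S+\bar R>at\}}+c\indic_{\{\bar R(2\delta t)>\eps t\}} .$$
By Lemmas \ref{l:L} and \ref{l:trunc}, $t^\kappa$ times the expectation of this bound tends to $0$ uniformly in $t$, when $\delta\to0$ and then $\eps\to0$. This proves ii).

\smallskip
{\it Step 3: positivity.} Formula \eqref{shift} with $\Psi=\indic_{\{\|y_0\|>1\}}$ shows that $C_F=0$ implies $\sigma=0$. So $C_F>0$ if and only if $\sigma\ne0$. If $k(\kappa)=1$, then $k_n(\kappa)\ge1$ for all $n$, and $I\notin W$. Under (H2), the measure $\pi^I$ satisfies \eqref{pos}, and hence $C_F>0$.

Now assume (ND). We use symmetrization, as in \cite{Go}. The affine hull of the support of $R$ is a.s.\ mapped into itself by $v\mapsto Av+B$, so it equals $\R^d$. Let $R'$ be an independent copy of $R$. Then $\P(g(R-R')\ne0)>0$ for every $g\in\Sp$. By compactness, there is $c>0$ such that $\P(|g(R-R')|>2c\|g\|)\ge2c$ for all $g\ne0$. It follows that $\P(|gR+v|>c\|g\|)\ge c$ for all $v\in\R^d$. The strong Markov property, at the first time when $\|\Pi_n\|>t$, yields
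\begin{equation}\label{lower}
\P(|R|>ct)\ge c\,\P(\ee^S>t).
\end{equation}
So $C_F>0$ implies $C_K>0$. The proof of \eqref{lower} did not use (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
The main point is the following converse of Lemma \ref{l:L} i).

\begin{lem}\label{l:conv}
If {\rm(H2)} holds and $\P(\ee^S>t)\le ct^{-\kappa}$ for all $t>0$, then {\rm(H1)} holds.
\end{lem}

Admit it for a moment. If c) holds, then $k(\kappa)=1$. The upper bounds in a) and b) come from Lemmas \ref{l:L} and \ref{l:trunc}, and the lower bounds from Theorem \ref{t:main}. Conversely, suppose that a) or b) holds. By \eqref{lower} and Lemma \ref{l:conv}, (H1) holds. If $\inf_nk_n(\kappa)=0$, then $W=\M$ and $\varphi=0$. In that case (NA) holds by Lemma \ref{l:harm}, and $\sigma=0$ by Proposition \ref{p:renewal}. Both tails are then $o(t^{-\kappa})$, a contradiction. The last assertion follows from Theorem \ref{t:main}.
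\end{proof}

\begin{proof}[Proof of Lemma \ref{l:conv}]
We argue by induction on $d$. Suppose first that (I) holds, which is always so for $d=1$. For $\alpha\le s<\kappa$ we have $k_n(s)\le\E\ee^{sS}<\infty$, so $k(s)\le1$. Lemma \ref{l:super} gives $k_n(s)\le c$ uniformly in $n$ and $s$, and we let $s\uparrow\kappa$.

If (I) fails, then $A$ is block triangular in some orthonormal basis, with two diagonal blocks. For such a matrix $g$, let $\Delta(g)$ be the larger of the norms of its diagonal blocks. Each block satisfies the hypotheses of the lemma, so $\sup_n\E\Delta(\Pi_n)^\kappa<\infty$ by induction. Block multiplication gives $\|gg'\|\le c(\Delta(g)\|g'\|+\|g\|\Delta(g'))$, and therefore
$$\|g\gamma g'\|\le c\|\gamma\|\big(\Delta(g)\|g'\|+\|g\|\Delta(g')\big).$$
Write $k_n=k_n(\kappa)$ and $\Sigma_N=\sum_{n\le N}k_n$. The first inequality gives $k_n\le c(k_j+k_{n-j})$. Averaging over $0\le j\le n$, we get
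\begin{equation}\label{avg}
k_n\le c\,\Sigma_n/(n+1).
\end{equation}
The second inequality and (H2) give $\E(\|\Pi_n\|^\kappa\log^+\|A_j\|)\le c(k_{j-1}+k_{n-j})$. Summing over $1\le j\le n$, we get $\E(\|\Pi_n\|^\kappa\log^+\|\Pi_n\|)\le c\Sigma_n$.

Now split $\Sigma_N$ according to whether $\|\Pi_n\|\le\ee^{KN}$. By Lemma \ref{l:L} ii),
$$\Sigma_N\le\int_0^{\ee^{KN}}\kappa t^{\kappa-1}\E L(t)\d t+\frac c{KN}\sum_{n=1}^N\Sigma_n\le c(1+KN)+\frac cK\Sigma_N,$$
where $c$ does not depend on $K$ or $N$. The choice $K=2c$ gives $\Sigma_N=O(N)$, and \eqref{avg} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:irr}]
Lemma \ref{l:super} gives (H1), and $I\notin W$ since $k(\kappa)=1$. In case (I), put $g^\dagger=g$. In case (II), let $g^\dagger$ be the matrix of the absolute values of the entries of $g$. In both cases,
\begin{equation}\label{dagger}
\varphi(g^\dagger)>0\ \text{ for } g\ne0,\qquad\varphi((g\gamma)^\dagger)\le\varphi(g^\dagger\gamma)\ \text{ for }\gamma\in\Gamma .
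\end{equation}
Indeed, a matrix belongs to $W$ exactly when all its rows $y$ satisfy $\E|y\Pi_n|^\kappa\to0$. These row vectors form a proper subspace, invariant under $\Gamma$. In case (I) it is $\{0\}$, so $W=\{0\}$. In case (II), let $\eta\in\Gamma$ have positive entries. For $g\neq0$, the matrix $g^\dagger\eta$ has a positive row, so $\|g^\dagger\eta\Pi_n\|\ge c\|\Pi_n\|$ and $g^\dagger\notin W$. The second inequality holds because the norm, and hence $\varphi$, is monotone on non-negative matrices.

Let $h\not\equiv0$ be continuous, harmonic and $(\kappa+i\theta)$-homogeneous. After multiplying $h$ by a constant, we have $|h(g)|\le\varphi(g^\dagger)$ for all $g$, and $h(x)=\varphi(x^\dagger)$ for some $x\ne0$. By \eqref{dagger}, $|h(x\gamma)|\le\varphi(x^\dagger\gamma)$ on $\Gamma$. Since $\E h(x\Pi_n)=\E\varphi(x^\dagger\Pi_n)$ for every $n$, it follows that $h(x\gamma)=\varphi(x^\dagger\gamma)$ on $\Gamma$.

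Let $r$ be a dominant value, with $(\gamma/r)^{2n}\to\gamma_\infty\ne0$. In both cases there is $\eta\in\Gamma$ with $x^\dagger\eta\gamma_\infty\ne0$. Then
$$r^{2ni\theta}\,h\big(x\eta(\gamma/r)^{2n}\big)=\varphi\big(x^\dagger\eta(\gamma/r)^{2n}\big)\longrightarrow\varphi(x^\dagger\eta\gamma_\infty)>0 .$$
So $r^{2ni\theta}$ converges, which forces $r^{2i\theta}=1$. Under the density assumption this gives $\theta=0$, and (NA) holds.

Assume now (I) and $C_F>0$, and take $\pi$ as in \eqref{pos}. The proper subspace $\{v:xv=0\ \pi\text{-a.e.}\}$ is a.s.\ invariant under $A$, as one sees by applying the invariance of $\pi$ to $g\mapsto|gv|^\kappa$. It is thus $\{0\}$. By compactness, there is $c>0$ with $\pi(x:\|xg\|>c\|g\|)\ge c$ for all $g\ne0$. Since $\varphi$ is comparable to $\|\cdot\|^\kappa$, condition \eqref{pos} implies (H2). The converse is Theorem \ref{t:main} iii).

Finally, the direction of an invariant affine subspace is invariant under $A$. So in case (I), the absence of a fixed point implies (ND). Let $C(\xi)=C_F\E^*|\langle\xi,M\rangle|^\kappa=\Lim t^\kappa\P(|\langle\xi,R\rangle|>t)$. Its zero set is a subspace, which is proper by Theorem \ref{t:main} iii). Write $R=B_1+A_1R'$ and condition on $(A_1,B_1)$. Fatou's lemma gives $C(\xi)\ge\E C(A^\top\xi)$. The zero set is therefore invariant under $A^\top$, and it reduces to $\{0\}$.
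\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{l:harm}]
Clearly $W$ is a subspace. The functions $\frac1N\sum_{n<N}P^n(\|\cdot\|^\kappa)$ are uniformly regular, and any limit point $\varphi$ is non-negative, harmonic and $\kappa$-homogeneous. It vanishes on $W$. Conversely, if $\varphi(g)=0$, then $\liminf_n\E\|g\Pi_n\|^\kappa=0$. Since $\E\|g\Pi_{n+m}\|^\kappa\le k_m(\kappa)\E\|g\Pi_n\|^\kappa$, (H1) gives $g\in W$. Thus $W=\{\varphi=0\}$.

A continuous non-negative harmonic function which vanishes at $g$ vanishes on $g\Gamma$. So $W\Gamma\subset W$. Using a basis of $W$, we see that $\E\|\Pi_n\|_W^\kappa\to0$. This sequence is submultiplicative, so it decays geometrically.

If $h$ is regular and harmonic and $w\in W$, then by \eqref{reg}
$$|h(g)-h(g+w)|\le\E|h(g\Pi_n)-h(g\Pi_n+w\Pi_n)|\le c\eps\|g\|^\kappa+c_\eps\E\|w\Pi_n\|^\kappa .$$
Letting $n\to\infty$ and then $\eps\to0$ gives $h(g+w)=h(g)$. In particular, $\varphi$ is a continuous positive function on the unit sphere of $\M/W$, which gives the two-sided bound.
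\end{proof}

\begin{proof}[Proof of Lemma \ref{l:L}]
i) Let $\tau$ be the first time when $[\Pi_n]>t$. We use the Markov property at $\tau$, then \eqref{alpha}, and then the non-negative martingale $\varphi(\Pi_n)$:
\begin{equation}\label{quot}
\sum_n\P([\Pi_n]>t)\le c\,\E\big(([\Pi_\tau]/t)^\alpha;\tau<\infty\big)\le ct^{-\kappa}\E(\varphi(\Pi_\tau);\tau<\infty)\le ct^{-\kappa}.
\end{equation}
This holds for all $t>0$.

Let $q$ be a linear projection of $\M$ with kernel $W$, so that $\|qg\|\le c[g]$. The component $w_n=\Pi_n-q\Pi_n\in W$ satisfies $w_n=w_{n-1}A_n+(1-q)((q\Pi_{n-1})A_n)$. Iterating, we obtain
$$\|\Pi_n\|\le c\Big([\Pi_n]+\|\Pi_n\|_W+\sum_{j=1}^n[\Pi_{j-1}]\,Z_{j,n-j}\Big),\qquad Z_{j,l}=\|A_j\|\,\|A_{j+1}\cdots A_{j+l}\|_W .$$
The variable $Z_{j,l}$ is independent of $\Pi_{j-1}$, its law does not depend on $j$, and $\E Z_{j,l}^\kappa\le c\lambda^l$. The numbers $\eps_l=\lambda^{l/(2\kappa)}$ are summable. Hence, for a small constant $c'>0$,
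$$\P(\ee^S>t)\le\sum_n\P([\Pi_n]>c't)+\sum_n\P(\|\Pi_n\|_W>c't)+\sum_{l\ge0}\sum_{j\ge1}\P\big([\Pi_{j-1}]Z_{j,l}>c'\eps_lt\big).$$
The first two sums are at most $ct^{-\kappa}$, by \eqref{quot} and Markov's inequality. Integrating \eqref{quot} against the law of $Z_{1,l}$, we bound the sum over $j$ by $c\lambda^l(\eps_lt)^{-\kappa}=c\lambda^{l/2}t^{-\kappa}$. This proves i).

ii) By \eqref{alpha}, $\E L(t)^p\le\sum_n(n+1)^p\P(\|\Pi_n\|>t)\le c_pt^{-\alpha}$. Let now $\tau$ be the first time when $\|\Pi_n\|>t$. On $\{\tau<\infty\}$ we have $L(t)\le L'(t/\|\Pi_\tau\|)$, where $L'$ is built from $(A_{\tau+n})_{n\ge1}$. Therefore
$$\E L(t)^p\le c_p\,\E\big((\ee^S/t)^\alpha;\ \ee^S>t\big).$$
If $\P(\ee^S>u)\le cu^{-\kappa}$ for all $u$, this is at most $c_pt^{-\kappa}$, because $\alpha<\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:paths}]
The right-hand side of \eqref{Q} equals $\sigma(\phi)$ for a $\kappa$-homogeneous function $\phi$. Replacing $m$ by $m+1$ replaces $\phi$ by $P\phi$. The formulas are thus consistent, and Kolmogorov's theorem provides $\Q$. For $m\ge1$, by \eqref{alpha},
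\begin{align*}
\Q\big(\|y_m\|^\alpha(1+|b_m|^\alpha)\big)&\le c\lambda^m,\\
\Q\big(\|y_{-m}\|^{\kappa-\alpha}(1+|b_{-m}|^{\kappa-\alpha})\big)&\le c\,\E\big(\|\Pi_m\|^\alpha(1+|B_1|^{\kappa-\alpha})\big)\le c\lambda^m .
\end{align*}
The last step uses $\E(\|A\|^\alpha|B|^{\kappa-\alpha})<\infty$, which follows from H\"older's inequality. So $\|y_n\|$ and $\|y_n\||b_n|$ decay geometrically at both ends, $\Q$-a.e.

Formula \eqref{N} follows from \eqref{Q} by the substitution $r\mapsto r\|x\Pi_m\|$. Let $j\ge0$, and let $G\ge0$ vanish on $\{y_0=0\}$ and depend only on the coordinates $n\ge-m$. Apply \eqref{N} to $G\circ\Theta^j$ with $m$, and to $G$ with $m+j$. Since $g\Pi_{m+j}\ne0$ implies $g\Pi_m\ne0$, we get
\begin{equation}\label{stat}
\NN(G\circ\Theta^j)=\NN(G).
\end{equation}
The sets $\{\|y_0\|>a\}$ have finite measure. By a monotone class argument, \eqref{stat} thus holds for all measurable $G\ge0$ vanishing on $\{y_0=0\}$. It holds for $j<0$ as well, provided that $G$ also vanishes on $\{y_{-j}=0\}$: apply the previous case to $G\circ\Theta^j$ and $-j$. Taking $G=\Psi\indic_{\{T=n\}}$ and $j=-n$, we get $\NN(\Psi;T=n)=\NN(\Psi\circ\Theta^{-n};T=0)$. Summing over $n$ gives \eqref{shift}.
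\end{proof}

\begin{proof}[Proof of Lemma \ref{l:super}]
In case (I), take $g,g'\in\Sp$. Consider the spans of the ranges of $\gamma g'$, where $\gamma$ runs over the supports of $\Pi_0,\dots,\Pi_j$. They increase strictly with $j$ until they fill $\R^d$. Hence $\P(g\Pi_jg'\ne0)>0$ for some $j<d$. In case (II), for non-negative $g,g'\in\Sp$, the same holds for any $j$ such that $\Pi_j$ has positive entries with positive probability.

By compactness, in both cases there is $l$ such that
$$\sum_{j\le l}\E\|g\Pi_jg'\|^s\ge c\|g\|^s\|g'\|^s,\qquad g,g'\in\Gamma,\quad s\in[\alpha,\kappa].$$
Therefore $c\,k_n(s)k_m(s)\le\sum_{j\le l}k_{n+j+m}(s)\le c'k_{n+m}(s)$. The sequence $(c/c')k_n(s)$ is thus supermultiplicative, so it is bounded above by $k(s)^n$.
\end{proof}

\end{document}
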